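\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{A short proof of the seven octahedral numbers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brady proved that every integer above $e^{10^7}$ is a sum of seven positive octahedral numbers, along with an effective seven-summand theorem for a large class of cubic polynomials. We give a short proof of both results. It uses no quaternions, no mixing theorem for random walks and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

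Pollock \cite{pollock} conjectured in 1843 that seven octahedral numbers $\frac{2x^3+x}{3}$ suffice to represent any positive integer. This is a case of Waring's problem for cubic polynomials. For large integers, Linnik \cite{linnik} showed that seven cubes are enough, and Hua \cite{hua} showed that eight summands are enough for any integer-valued cubic which has positive leading coefficient and is not constant modulo any prime. Brady \cite{brady} reached seven summands in the following three theorems, which we prove again here.

\begin{thm}\label{general}
Let $f(x)=a\frac{x^3-x}{6}+b\frac{x^2-x}{2}+cx$, where $a,b,c$ are integers with $a>0$ and $\gcd(a,b,c)=1$. Assume that $f(\Z_p)=\Z_p$ for some prime $p$ with $v_p(a)\le v_p(2b)$. Then all integers beyond an effectively computable bound, depending only on $f$, are sums of seven positive values of $f$.
\end{thm}

\begin{thm}\label{odd}
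The same conclusion holds for every odd integer-valued cubic which is not constant modulo any prime and is not of the form $x^3+6kx$.
\end{thm}

\begin{thm}\label{octahedral}
Every integer $n>e^{10^7}$ is a sum of seven positive octahedral numbers.
\end{thm}

We know of no earlier proofs besides Brady's. Corrected forms of Pollock's icosahedral and dodecahedral conjectures have since been proved \cite{bdsz}, but the octahedral conjecture for all $n$ appears to be open, and we do not settle it.

Brady groups six of the summands into pairs, as Linnik did, and uses the seventh to solve a congruence modulo a large power of $p$. It then remains to represent a large number $m$ by a diagonal ternary form whose coefficients are large and of similar size. We keep this reduction. The difficulty lies in the ternary problem. For Theorems \ref{general} and \ref{odd} Brady invokes a theorem of Linnik and Malyshev \cite{lm}. For Theorem \ref{octahedral} he makes their proof explicit for the form $83x^2+91y^2+99z^2$, which takes up most of his paper.

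In that proof an auxiliary split prime moves the integer points of a sphere around a finite graph attached to the form, and one has to show that few long walks avoid certain vertices. Linnik and Malyshev do this with a theorem on quaternary forms, and Brady with a computation on a graph with $1354752$ vertices. The modern accounts of Linnik's method use the Ramanujan bound \cite{emv} or the uniqueness of the measure of maximal entropy \cite{wieser}.

The new idea here is to choose the ternary form so that this step disappears. We take the form to be a sublattice of $\Z^3$ \emph{whose index is composed of the split primes themselves}. No graph is then needed, because the vectors to be avoided can be written down. To say this precisely we need some terminology.

For odd $K>1$, let $C(K)$ be the set of points of the conic $x^2+y^2+z^2=0$ modulo $K$. Thus a point is a vector $\xi\in\Z^3$ which has $K\mid|\xi|^2$ and is nonzero modulo each prime factor of $K$, taken modulo $K$ and up to unit multiples.

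\begin{defn}
Let $\cS$ be a set of integers. A point $\xi\in C(K)$ is \emph{good} if $|v|^2\in\cS$ for every $v\in\Z^3$ with $v\cdot\xi\equiv0\pmod K$, and \emph{bad} otherwise. For odd $\ell>1$ and $J\ge1$, we call $\cS$ \emph{$(\ell,J)$-accessible} if, for each $j\ge J$, every point of $C(\ell^j)$ has a good lift to $C(\ell^{j+J})$.
\end{defn}

Accessibility will take only a few lines to check for our forms. All three theorems then follow from one counting result, in which $\omega(\ell)$ is the number of distinct prime factors of $\ell$.

\begin{thm}\label{ternary}
Let $\cS$ be $(\ell,J)$-accessible, and suppose that $\log Z\ge6\cdot10^6$ and
\begin{equation}\label{size}
\frac{\ell-1}{\ell^{J+1}}\left(\frac{\log Z}{5\log\ell}-4J-2\right)>17+7\log\log Z+\omega(\ell)\log8 .
\end{equation}
Let $m_1,m_2\in[Z,Z^{3/2}]$ be integers, neither congruent to $0$, $4$ or $7$ modulo $8$, whose product is not a square. If $-m_1$ and $-m_2$ are nonzero squares modulo every prime dividing $\ell$, then $m_1\in\cS$ or $m_2\in\cS$.
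\end{thm}

If $m\notin\cS$, accessibility confines the integer points of the sphere $|v|^2=m$ to few classes modulo $\ell^k$. Counting pairs of congruent points shows that they occupy many classes. This comparison is Linnik's, and we arrange the count of pairs as Ellenberg, Michel and Venkatesh do \cite{emv}. From Brady we take the ideas of using two values of $m$ to obtain an effective result, and of averaging the divisor functions that occur.

Two further simplifications are possible. Since $m_1$ and $m_2$ have similar size, a classical argument of Hecke and Landau \cite{landau} replaces Brady's variant of the Siegel--Tatuzawa theorem. Since our modulus is at most $m^{1/10}$, the Cauchy--Schwarz inequality replaces his level-lowering argument.

Apart from standard facts of elementary number theory and Dirichlet's theorem on primes in progressions, we quote three results, each stated where it is used. They are Gauss's formula for sums of three squares, Stark's explicit form of Landau's lemma on real zeros, and Weil's bounds for character sums. The last is not needed for Theorem \ref{octahedral}.

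\section{Some lemmata on lattices}

The conic is smooth modulo every odd prime. By Hensel's lemma, $|C(K)|=K\prod_{r\mid K}(1+1/r)$, where $r$ runs over primes, and each point of $C(\ell^j)$ has exactly $\ell$ lifts to $C(\ell^{j+1})$. In particular a point of $C(K)$ has a representative $\xi$ with $K^2\mid|\xi|^2$. Lifts of good points are good. We shall twice use the classical fact that a positive definite integral lattice of rank $3$ and determinant $1$ has an orthonormal basis.

The first lemma is Kneser's construction of neighbouring lattices \cite{kneser}.

\begin{lem}\label{neighbour}
Let $\xi$ represent a point of $C(K)$, with $K^2\mid|\xi|^2$. There is an integer $3\times3$ matrix $U$ with $U^TU=UU^T=K^2I$ such that:
\begin{itemize}
\item[\rm a)] $\xi\in U\Z^3\subseteq\Z\xi+K\Z^3$.
\item[\rm b)] If $v\cdot\xi\equiv0\pmod K$, then $v'=U^Tv/K$ is an integer vector. It satisfies $|v'|=|v|$ and $v\cdot Uw=K(v'\cdot w)$ for all $w$.
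\item[\rm c)] If $w\in\Z^3$ and $-|w|^2$ is a nonresidue modulo a prime $r\mid K$, then $Uw\not\equiv0\pmod r$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\Lambda=\{v\in\Z^3: K\mid v\cdot\xi\}$ and $\Gamma=\Z\xi+K\Lambda$. The lattice $K\Lambda$ has index $K^4$ in $\Z^3$, and $\xi$ has order $K$ modulo $K\Lambda$, so $\Gamma$ has index $K^3$. All inner products in $\Gamma$ are multiples of $K^2$. Hence $K^{-1}\Gamma$ is integral of determinant $1$, and $\Gamma$ has a basis of orthogonal vectors of length $K$. Take these as the columns of $U$. Then a) is clear, and b) holds because $\Lambda\cdot\Gamma\subseteq K\Z$.

For c), the plane $w^\perp$ modulo $r$ has determinant $|w|^2$ up to squares, so it contains no nonzero isotropic vector. The rows of $U$ are isotropic modulo $r$, and by a) one of them is nonzero. That row is not orthogonal to $w$.
\end{proof}

\begin{lem}\label{linear}
Let $R>1$ be odd, let $w\in\Z^3$, and suppose that $-|w|^2$ is a nonresidue modulo every prime dividing $R$. If $\cS$ contains $|v|^2$ whenever $R\mid v\cdot w$, then $\cS$ is $(R,1)$-accessible.
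\end{lem}
\begin{proof}
Given $\xi\in C(K)$ with $K=R^j$, take $U$ from Lemma \ref{neighbour}. We have $|Uw|^2=K^2|w|^2$, so by c) the vector $Uw$ is a point of $C(KR)$, and by a) it lifts $\xi$. If $KR\mid v\cdot Uw$, then b) gives $R\mid v'\cdot w$, so $|v|^2=|v'|^2\in\cS$.
\end{proof}

For the explicit bound we use a more economical variant.

\begin{lem}\label{form}
The set of values of $625x^2+625y^2+729z^2$ is $(15,3)$-accessible.
\end{lem}
\begin{proof}
Let $\xi\in C(15^j)$, with $j\ge3$ and $15^{2j}\mid|\xi|^2$. Apply Lemma \ref{neighbour} with $K=15^j/5$, and write $\xi=Ut$. Modulo $5$ the vector $t$ is nonzero and isotropic, so exactly one of its coordinates vanishes. After permuting the columns of $U$ we may assume that this is the third. By Hensel's lemma and the Chinese remainder theorem there is $w\in\Z^3$ with
\[
w\equiv t\pmod 5,\qquad w_1^2+w_2^2\equiv w_3\equiv0\pmod{625},\qquad w\equiv(0,0,1)\pmod{27}.
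\]
The vector $Uw$ is nonzero modulo $3$ by c), and is congruent to $\xi$ modulo $5$. Its norm $K^2|w|^2$ is divisible by $15^{j+3}$, so it is a point of $C(15^{j+3})$. It lifts $\xi$, since $Uw-\xi\in5U\Z^3\subseteq\Z\xi+15^j\Z^3$.

Suppose that $v\cdot Uw$ is divisible by $15^{j+3}=625\cdot27K$. By b), $625\cdot27$ divides $v'\cdot w$. Hence $27\mid v_3'$ and $625\mid v_1'^2+v_2'^2$. The quotient $(v_1'^2+v_2'^2)/625$ is a sum of two squares by the two squares theorem, so the form represents $|v'|^2=|v|^2$.
\end{proof}

\section{General and odd cubic polynomials}

We use Weil's bounds in the following form \cite[Theorems 5.38 and 5.41]{ln}. If $F$ has degree $d$ modulo a prime $r$, with $0<d<r$, then
\begin{equation}\label{weil}
\Big|\sum_{x\bmod r}e^{2\pi iF(x)/r}\Big|\le(d-1)\sqrt r,
\qquad\text{and, if $d=3$,}\qquad
\Big|\sum_{x\bmod r}\leg{F(x)}{r}\Big|\le2\sqrt r .
\end{equation}
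In particular, a cubic takes both nonzero square values and nonsquare values modulo any prime $r\ge11$.

\begin{proof}[Proof of Theorem \ref{general}]
Write $g=\gcd(a,2b)$, $a=ga'$ and $2b=gb'$, so that $p\nmid a'$. We have the identity
\begin{equation}\label{pair}
f\Big(\frac{s+x}2\Big)+f\Big(\frac{s-x}2\Big)=2f\Big(\frac s2\Big)+\frac{g(a's+b')}{8}\,x^2 .
\end{equation}
Let $n$ be large. Much as in \cite{brady}, we distinguish three cases at the prime $2$, and in each we choose $s_0$ so that $\beta=a's_0+b'$ is odd.
\begin{itemize}
\item[(i)] $f(\Z_2)=\Z_2$. Take a suitable $s_0\in\{0,1\}$.
\item[(ii)] Case (i) fails, $a\equiv2\pmod4$ and $b$ is even. Take $s_0=1$.
\item[(iii)] Case (i) fails, $4\mid a$ and $b\equiv2\pmod4$. Take $s_0\in\{0,2\}$ with $n-f(n)-s_0\equiv2\pmod4$.
\end{itemize}
These cases are exhaustive. Indeed, if $4$ divides both $a$ and $b$, or if one of them is odd, then one of the polynomials $f(x)$, $f(2x)$, $f(2x+1)$ is congruent to $x$ plus a constant modulo $2\Z_2[x]$, and Hensel's lemma gives (i). In cases (ii) and (iii), $p$ and $c$ are odd and $f(x)\equiv x\pmod2$. Since $s_0\in\{0,1,2\}$, constants depending on $s_0$ may be regarded as depending only on $f$.

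\smallskip\noindent\emph{The forms.} Below, $\{i,j,k\}=\{1,2,3\}$. As $\beta$ is prime to $8a'$, Dirichlet's theorem gives distinct primes $r_1,r_2,r_3>\max(10^4,ap)$, all congruent to $\beta$ modulo $8a'$, with $\leg{-r_2r_3}{r_1}=\leg{-r_1r_3}{r_2}=1$. They are congruent modulo $4$, so quadratic reciprocity gives $\leg{-r_1r_2}{r_3}=1$ as well. Put $\rho=r_1r_2r_3$.

As in the usual proof of Legendre's theorem on ternary forms, solve $r_j\lambda_i^2\equiv-r_k\pmod{r_i}$ and impose on $\Z^3$ the three conditions $x_j\equiv\lambda_ix_k\pmod{r_i}$. They define a sublattice of index $\rho$, on which the bilinear form $\rho^{-1}\sum r_ix_iy_i$ is integral of determinant $1$. An orthonormal basis yields vectors $w_1,w_2,w_3\in\Z^3$ with
\begin{equation}\label{legendre}
\sum_i r_i(v\cdot w_i)^2=\rho|v|^2\qquad(v\in\Z^3).
\end{equation}
The matrix with rows $\sqrt{r_i/\rho}\,w_i$ is therefore orthogonal, so $|w_i|^2=r_jr_k$.

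Next fix disjoint finite sets $\Pi_1,\Pi_2,\Pi_3$ of primes greater than $\rho$, each containing two primes from every invertible class modulo $\rho$, such that
\[
\varpi\equiv\pm1\pmod{8a'}\quad\text{and}\quad\leg{-r_jr_k}{\varpi}=-1\qquad(\varpi\in\Pi_i).
\]
This is possible because the symbol equals $\leg{-1}{\varpi}\big(\frac{\varpi}{r_jr_k}\big)$, which we can control by the choice of sign. Fix one more prime $\varpi_0>\rho$, let $P$ be the product of $\varpi_0$ and all the primes in the $\Pi_i$, and put $G=24g\rho P$.

Let $d_i>1$ be any product of primes from $\Pi_i$, with repetitions allowed, and put $\alpha_i=r_id_i^2$. Then $\alpha_i\equiv\beta\pmod{8a'}$. By \eqref{legendre} and Lemma \ref{linear}, applied with $w\equiv w_i\pmod{d_i}$, the set
\[
\cS=\{m\in\Z:\ \rho m=\alpha_1x_1^2+\alpha_2x_2^2+\alpha_3x_3^2\text{ for some }x_1,x_2,x_3\in\Z\}
\]
is $(d_1d_2d_3,1)$-accessible.

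Let $\varpi,\varpi'\in\Pi_i$ be two primes congruent to $1$ modulo $\rho$. Since $\log\varpi/\log\varpi'$ is irrational, the ratio of consecutive integers of the form $\varpi^x\varpi'^y$ tends to $1$. So there is a computable $D_0\ge20a'G$ such that, for any $D\ge D_0$, we can choose each $d_i$ in any prescribed invertible class modulo $\rho$ with $D\le\alpha_i\le1.01D$.

Put $H=(6n/a)^{1/3}$. Take a power $q$ of $p^{\varphi(8a')}$ such that $D=a'H/q$ lies in $[D_0,p^{\varphi(8a')}D_0]$. Choose the $d_i$ for this $D$, in classes modulo $\rho$ to be specified below. The numbers $s_i=(q\alpha_i-b')/a'$ are integers of equal parity, and $s_i\equiv s_0\pmod8$ if $p$ is odd. Let $\varepsilon=1$ if they are odd and $\varepsilon=2$ if they are even, and define the polynomial $m(u)$ by
\begin{equation}\label{mu}
n-f(u)-2\sum_if\Big(\frac{s_i}2\Big)=\frac{\varepsilon^2gq\rho}{8}\,m(u).
\end{equation}

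\smallskip\noindent\emph{The congruences.} We want an integer $u$ such that:
\begin{itemize}
\item[(A)] $m(u)$ is an integer;
\item[(B)] $m(u)\equiv3\pmod 8$ if $\varepsilon=1$, and $m(u)\equiv1,3$ or $5\pmod8$ if $\varepsilon=2$;
\item[(C)] $\big(\frac{-m(u)}{\varpi}\big)=1$ for all $\varpi\in\Pi_1\cup\Pi_2\cup\Pi_3$, and $\big(\frac{m(u)}{\varpi_0}\big)$ has a prescribed value $\pm1$.
\end{itemize}
By the Chinese remainder theorem we may work at one prime at a time. Condition (C) can be met by \eqref{weil}. The left side of \eqref{mu} is integral at every odd prime, so (A) concerns only the primes dividing $2gp\rho$. If $p$ is odd, we meet it at $p$ using $f(\Z_p)=\Z_p$. At the other odd primes dividing $g$ we use $f(u)\equiv cu\pmod{\gcd(a,b)}$.

Modulo $r=r_i$ we have $s_i\equiv-b'/a'$. So (A) asks that a cubic in $u$, a sextic in $d_j$ and a sextic in $d_k$ have a given sum modulo $r$. By \eqref{weil} and orthogonality of characters, the number of solutions with $d_jd_k\not\equiv0$ is at least
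\[
(r-1)^2-2\sqrt r\,(5\sqrt r+1)^2>0 .
\]
We pick one solution for each $i$. Together with $d_i\equiv1\pmod{r_i}$, this specifies the classes of the $d_i$ modulo $\rho$.

There remains the prime $2$, where case (i) is immediate. In case (ii) we have $\varepsilon=1$ and $v_2(g)=1$. By \eqref{pair} with $x=1$,
\[
\frac{gq}{8}\Big(\rho\,m(u)-\sum_i\alpha_i\Big)=n-f(u)-\sum_i\Big(f\Big(\frac{s_i+1}2\Big)+f\Big(\frac{s_i-1}2\Big)\Big).
\]
Choose $u$ to make the right side even. Then $\rho\,m(u)\equiv3\beta\equiv3\rho\pmod8$, as required.

In case (iii) we have $\varepsilon=2$, and the coefficient of $m(u)$ in \eqref{mu} is twice an odd number. The choice of $s_0$ makes $m(n)$ a $2$-adic unit. So are $m(n\pm2)$, because
\[
f(u+2)-f(u)=a(u+1)^2+b(2u+1)+2c\equiv0\pmod4 .
\]
These three units are not all $7$ modulo $8$, because
\[
f(n+2)-2f(n)+f(n-2)=4(an+b)\equiv8\pmod{16}.
\]

\smallskip\noindent\emph{The sizes.} Since $6f\in\Z[x]$, adding $Gq$ to $u$ changes $m(u)$ by a multiple of $8P$. We can therefore find $u_1,u_2\in(Gq,2Gq]$ satisfying (A)--(C), with opposite signs at $\varpi_0$. Then $m(u_1)m(u_2)$ is not a square.

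We have $u_1,u_2\le H/10$ and $H-O(1)\le s_i\le1.01H+O(1)$. Measured in units of $aH^3/24$, and up to errors $o(1)$, the number $n$ equals $4$, the sum $2\sum f(s_i/2)$ lies in $[3,3.091]$, and $f(u_1),f(u_2)$ lie in $[0,0.004]$. So for large $n$ both sides of \eqref{mu} lie between $0.9$ and $1.01$ units, and $m(u_1),m(u_2)\asymp H^2$.

As $d_1d_2d_3$ is bounded in terms of $f$, Theorem \ref{ternary} applies with $Z=H^{3/2}$ once $n$ exceeds a computable bound. For $u=u_1$ or $u=u_2$ we obtain $\rho\,m(u)=\sum\alpha_ix_i^2$. If $\varepsilon=1$, then (B) gives $\sum x_i^2\equiv3\pmod4$, so all the $x_i$ are odd. In either case $\varepsilon x_i\equiv s_i\pmod2$, and \eqref{pair} and \eqref{mu} give
\[
n=f(u)+\sum_{i=1}^3\Big(f\Big(\frac{s_i+\varepsilon x_i}2\Big)+f\Big(\frac{s_i-\varepsilon x_i}2\Big)\Big).
\]
Finally $gq\alpha_i\ge aH$, so $(\varepsilon x_i)^2\le1.01H^2/3$. All seven arguments are thus positive integers of order $H$, and all seven values are positive.
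\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Replacing $x$ by $-x$ if necessary, we have $f(x)=a\frac{x^3-x}6+cx$ with $a>0$ and $\gcd(a,c)=1$. By Theorem \ref{general} it suffices to find $p$ with $f(\Z_p)=\Z_p$. If $a\ne6$, take $p$ with $v_p(a/6)\ne0$. According to the sign of this valuation, $f(x)$ or $f(px)$ reduces modulo $p$ to a polynomial of degree one, and Hensel's lemma applies. If $a=6$, the hypotheses force $c\equiv5\pmod6$. Then $f(x)\equiv2x$ and $f'(x)\equiv1\pmod3$ for all integers $x$, so we can take $p=3$.
\end{proof}

\section{The explicit bound for octahedral numbers}

\begin{proof}[Proof of Theorem \ref{octahedral}]
Let $f(x)=\frac{2x^3+x}3$ and $(\alpha_1,\alpha_2,\alpha_3)=(625,625,729)$. We first choose an integer $T=4^i9^j$ with
\[
1130\,T\le n^{1/3}\le1280\,T .
\]
To do so, start from the largest power of $9$ below $n^{1/3}/1280$ and multiply repeatedly by $(256/243)^2=1.109\ldots<1280/1130$. At most $22$ steps are needed, so the result is an integer. Note that $T\equiv\pm1\pmod5$. Put
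\[
N=n-2\sum_if(\alpha_iT),\qquad m(t)=\frac{N-f(3t)}{4T}.
\]

The polynomial $f(3t)=18t^3+t$ permutes the residues modulo $48T$, since its difference quotients are prime to $6$. By choosing $t$ modulo $48T$ we can therefore make $m(t)$ an integer in any class modulo $12$. Modulo $5$, the values of $f(3t)$ at $t=0,\pm2$ are $0,\pm1$, and one of $N-1,N,N+1$ is $\pm1$. So there are $t_1,t_2\in[1,240T]$ for which $m_1=m(t_1)$ and $m_2=m(t_2)$ are integers with
\[
m_1\equiv2\pmod{12},\qquad m_2\equiv5\pmod{12},\qquad m_1,m_2\equiv\pm1\pmod5 .
\]
Then $-m_1$ and $-m_2$ are nonzero squares modulo $3$ and $5$, and $m_1m_2\equiv2\pmod4$ is not a square.

We have $\frac43\sum\alpha_i^3=1.1676\ldots\cdot10^9$ and $18\cdot240^3=0.2488\ldots\cdot10^9$. Hence, for $1\le t\le240T$,
\[
1.16\cdot10^9\,T^3<2\sum_if(\alpha_iT)+f(3t)<1.42\cdot10^9\,T^3,
\]
while $1.44\cdot10^9\,T^3<n<2.1\cdot10^9\,T^3$. As $4\cdot625^3>0.97\cdot10^9$, it follows that $T^2<m_1,m_2<625^3T^2$.

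Take $Z=T^2$, so that $\log Z>6.6\cdot10^6$ and $m_1,m_2\in[Z,Z^{3/2}]$. For $(\ell,J)=(15,3)$, inequality \eqref{size} follows from
\[
\frac{\log Z}{49000}>22+7\log\log Z .
\]
At $\log Z=6.6\cdot10^6$ the left side exceeds $134$ and the right side is below $132$, and the difference increases from there on. By Lemma \ref{form} and Theorem \ref{ternary}, we have $m(t)=\sum\alpha_ix_i^2$ for $t=t_1$ or $t=t_2$. The upper bound on $m(t)$ gives $|x_i|<625T$. Since $f(A+x)+f(A-x)=2f(A)+4Ax^2$, we conclude that
\[
n=f(3t)+\sum_{i=1}^3\big(f(\alpha_iT+x_i)+f(\alpha_iT-x_i)\big),
\]
and all seven arguments are positive.
\end{proof}

\section{Proof of Theorem \ref{ternary}}

Write $X_m=\{v\in\Z^3:|v|^2=m\}$. Throughout this section $\log Z\ge6\cdot10^6$ and $\cL=2\log Z$. We begin by showing that bad points are rare.

\begin{lem}\label{bad}
Let $\cS$ be $(\ell,J)$-accessible, and put $\eta=(\ell-1)/\ell^{J+1}$. For $k\ge J$, the proportion of bad points in $C(\ell^k)$ is at most $(1-\eta)^{k-2J}$.
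\end{lem}
\begin{proof}
Let $b_t$ be the supremum, over $j\ge J$ and $\xi\in C(\ell^j)$, of the proportion of bad points among the lifts of $\xi$ to $C(\ell^{j+t})$. It suffices to show that $b_t\le(1-\eta)^{t-J}$. This is trivial for $t<J$.

For $t\ge J$, fix a good lift of $\xi$ to $C(\ell^{j+J})$. A bad lift must first differ from it at some level $\ell^{j+i}$ with $1\le i\le J$, and there it has $\ell-1$ possible values. Put $x=\ell(1-\eta)$, so that $x-1=(\ell-1)(1-\ell^{-J})$ and $1<x<\ell$. By induction,
\[
b_t\le\sum_{i=1}^J\frac{\ell-1}{\ell^i}\,b_{t-i}
\le(1-\eta)^{t-J}\sum_{i=1}^J\frac{\ell-1}{x^i}
=(1-\eta)^{t-J}\,\frac{1-x^{-J}}{1-\ell^{-J}}\le(1-\eta)^{t-J}.\qedhere
\]
\end{proof}

We need two estimates for points on spheres. Neither involves $\cS$, and we prove them after deducing the theorem.

\begin{lem}\label{many}
Let $m_1,m_2\in[Z,Z^{3/2}]$ be integers, neither congruent to $0$, $4$ or $7$ modulo $8$, whose product is not a square. Then $|X_m|\ge\sqrt m/(7\cL)$ for $m=m_1$ or $m=m_2$.
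\end{lem}

\begin{lem}\label{pairs}
Let $m\in[Z,Z^{3/2}]$, and let $K$ be prime to $2m$ with $1<K\le m^{1/10}$. The number of ordered pairs of distinct points of $X_m$ which are congruent modulo $K$ is at most $3100\,\cL^5m/K^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ternary}]
Take $m\in\{m_1,m_2\}$ as in Lemma \ref{many}, and suppose that $m\notin\cS$. Put $k=\lfloor\log Z/(10\log\ell)\rfloor$ and $K=\ell^k$. By \eqref{size} we have $k>2J$. Let $\nu$ be the number of classes modulo $K$ which meet $X_m$. By the Cauchy--Schwarz inequality and Lemma \ref{pairs},
\[
\frac1\nu\le\frac{|X_m|+3100\,\cL^5m/K^2}{|X_m|^2}\le\frac{152000\,\cL^7}{K^2}<\frac{e^{17}(\log Z)^7}{K^2}.
\]

Now let $v\in X_m$. The plane $v^\perp$ modulo $K$ has determinant $m$ up to unit squares, and $-m$ is the square of a unit. So this plane has a basis of two isotropic vectors. Both are bad points of $C(K)$, since $|v|^2\notin\cS$. They determine $v$ modulo $K$ up to a factor $t$ with $t^2\equiv1$, and there are $2^{\omega(\ell)}$ such factors. As $|C(K)|\le2^{\omega(\ell)}K$, Lemma \ref{bad} gives
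\[
\nu\le8^{\omega(\ell)}K^2e^{-\eta(2k-4J)}.
\]
The two bounds on $\nu$ contradict \eqref{size}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
We follow Hecke and Landau \cite{landau}, and use two known results.
\begin{itemize}
\item Let $\chi=\leg{-4m}{\cdot}$. The number of primitive vectors in $X_m$ is $\frac{24}\pi\sqrt m\,L(1,\chi)$ if $m\equiv1,2\pmod4$, and $\frac{16}\pi\sqrt m\,L(1,\chi)$ if $m\equiv3\pmod8$. This is due to Gauss and Dirichlet; see \cite[Chapter 4]{grosswald}.
\item The zeta function of a number field other than $\Q$, of discriminant $\Delta$, has at most one zero, counted with multiplicity, in the interval $1-1/(4\log|\Delta|)<s<1$. See \cite[Lemma 3]{stark}.
\end{itemize}

Put $M=Z^2$, $\delta=1/(16\cL)$ and $\sigma=1-\delta$. The discriminant of the quartic field $\Q(\sqrt{-m_1},\sqrt{-m_2})$ is the product of those of its three quadratic subfields, so it is less than $M^4$. Its zeta function is $\zeta(s)$ times the three quadratic $L$-functions. Hence for $m=m_1$ or $m=m_2$ the function $L(s,\chi)$ has no zero in $[\sigma,1]$, and so $\zeta(\sigma)L(\sigma,\chi)<0$.

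The Dirichlet coefficients $\lambda(n)$ of $\zeta(s)L(s,\chi)$ are nonnegative, and $\lambda(1)=1$. With $x=M^4$, so that $x^\delta=e^{1/4}$, we have
\[
0.9\le\sum_{n\le x}\frac{\lambda(n)}{n^\sigma}\Big(1-\frac nx\Big)^3
=\frac1{2\pi i}\int_{(2)}\zeta(\sigma+s)L(\sigma+s,\chi)\frac{6x^s\,ds}{s(s+1)(s+2)(s+3)}.
\]
Move the contour to the line where $z=\sigma+s$ has real part $\frac12$. The residue at $s=0$ is negative, and the residue at $s=\delta$ is at most $e^{1/4}L(1,\chi)/\delta$. On the new line, partial summation gives $|\zeta(z)|\le4|z|$ and $|L(z,\chi)|\le2M|z|$, and the denominator has modulus at least $|z|^4/2$. This line therefore contributes at most $96Mx^{\delta-1/2}<0.1$. It follows that $L(1,\chi)\ge\delta/2$, and so $|X_m|\ge\sqrt m/(2\pi\cL)$.
\end{proof}

For Lemma \ref{pairs} we need the diagonal case of a classical bound for representations of a binary form by three squares. The method goes back to Gauss; see \cite{brady,emv,lm} for other versions. As usual $\tau$ is the divisor function.

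\begin{lem}\label{orthogonal}
For $A,B\ge1$, the number of pairs $(x,y)\in X_A\times X_B$ with $x\cdot y=0$ is at most
\[
192\sum_{h^2\mid\gcd(A,B)}h\,2^{\omega(h)}\,\tau(A/h^2)\,\tau(B/h^2).
\]
\end{lem}
\begin{proof}
We first count the pairs with $x$ and $y$ primitive. The lattice $P=\Z^3\cap x^\perp$ has determinant $A$, and it has a basis $y,z$ with $t=y\cdot z\in[0,B)$. Then $B|z|^2-t^2=A$. So $t^2\equiv-A\pmod B$, and $t$ determines the Gram matrix of $x,y,z$.

Let $h^2$ be the largest square dividing $\gcd(A,B)$. Then $t=ht'$, where $0\le t'<B/h$ and $t'^2\equiv-A/h^2\pmod{B/h^2}$. Since $\gcd(A/h^2,B/h^2)$ is squarefree, this congruence has at most two roots modulo each odd prime power dividing $B/h^2$, and at most four modulo the power of $2$. So there are at most $2h\,2^{\omega(B/h^2)}$ values of $t$.

Fix one triple $x,y,z$ with a given $t$. Any other is carried to it by an isometry $\phi$ of $\mathbb{R}^3$, and each lattice $\phi(\Z^3)$ arises from at most $48$ isometries. Such a lattice is integral, meets $x^\perp$ in $P$, and contains both $x$ and a vector having inner product $1$ with $x$. It therefore equals $P+\Z(x/A+\gamma)$, where $\gamma$ lies in the dual lattice $P^*$ and $|\gamma|^2\equiv-1/A\pmod1$. If $k\gamma\in P$, then $k|\gamma|^2\in\Z$ and so $A\mid k$. Thus $\gamma$ generates the group $P^*/P$, which has order $A$. Any other possible $\gamma$ is then congruent modulo $P$ to $\mu\gamma$ with $\mu^2\equiv1\pmod A$. So there are at most $2\cdot2^{\omega(A)}$ lattices.

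The number of primitive pairs is thus at most $192\,h\,2^{\omega(h)}2^{\omega(A/h^2)}2^{\omega(B/h^2)}$. To finish, write a general pair as $(dx,d'y)$ with $x,y$ primitive, and sum over $d,d'$ using $\sum_{d^2\mid N}2^{\omega(N/d^2)}=\tau(N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairs}]
A pair $v,w$ as in the statement is determined by the orthogonal vectors $x=(v-w)/K$ and $y=v+w$, which satisfy $K^2|x|^2+|y|^2=4m$. Both are nonzero, since $v\ne w$ and $K\nmid4m$. By Lemma \ref{orthogonal}, the number of pairs is at most
\begin{equation}\label{hsum}
192\sum_{h^2\mid4m}h\,2^{\omega(h)}\,W(4m/h^2),
\qquad\text{where}\quad W(Y)=\sum_{\substack{A,B\ge1\\K^2A+B=Y}}\tau(A)\tau(B).
\end{equation}

Let $\tau_k(n)$ count the ordered factorizations of $n$ into $k$ factors. Then $\tau^2\le\tau_4$ and $\sum_{d\le4m}\tau_k(d)/d\le\cL^k$. With $Y=4m/h^2$, this gives $\sum_{A\le Y/K^2}\tau(A)^2\le\cL^3Y/K^2$. In a factorization of $B\le Y$ into four factors, the three smallest have product at most $Y^{3/4}$. Since $Y$ is prime to $K$, it follows that
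\[
\sum_{\substack{B\le Y\\B\equiv Y\ (\mathrm{mod}\ K^2)}}\tau(B)^2
\le4\sum_{d\le Y^{3/4}}\tau_3(d)\Big(\frac Y{dK^2}+1\Big)\le4\cL^3\Big(\frac Y{K^2}+Y^{3/4}\Big).
\]
By the Cauchy--Schwarz inequality, $W(Y)\le2\cL^3(Y/K^2+Y^{7/8}/K)$. The term $Y^{7/8}/K$ is at most $Y/K^2$ if $Y\ge K^8$, and at most $\sqrt Y K^2$ otherwise. Hence
\[
h\,W(4m/h^2)\le2\cL^3\Big(\frac{8m}{hK^2}+2\sqrt m\,K^2\Big).
\]

Summing over $h^2\mid4m$, we have $\sum2^{\omega(h)}/h\le\cL^2$ and $\sum2^{\omega(h)}\le\tau(4m)$. Also $j+1\le24\,r^{j/16}$ for all primes $r$ and all $j\ge0$, and the factor $24$ is unnecessary when $r>2^{16}$. As $\log m\ge6\cdot10^6$, this gives
\[
\tau(4m)\le24^{65536}(4m)^{1/16}\le m^{1/10}\le\sqrt m/K^4 .
\]
So \eqref{hsum} is at most $384\cL^3(8\cL^2+2)\,m/K^2\le3100\,\cL^5m/K^2$.
\end{proof}

\end{document}
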